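\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\varepsilon}
\newcommand{\ri}{\mathrm i}
\newcommand{\pd}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\bR}{\mathbf R}
\newcommand{\curl}{\operatorname{curl}}

\title{\bf Galilei and Carroll invariant theories\\ as limits of relativistic ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that every Galilei or Carroll invariant polynomial Lagrangian for finite-component fields, of any spins and in any space dimension $d\ge3$, is a limit of Poincar\'e invariant Lagrangians from which finitely many additional fields drop out. In particular, the boost matrices of any finite-dimensional representation of the homogeneous Galilei group, bordered with zeros, are obtained by contracting a representation of the Lorentz group. For massive Galilean fields the additional fields can be made auxiliary, so that no equation of motion is lost. For Carroll tensor fields they can be made free and decoupled, provided the theory is accompanied by its mirror image. An example shows that neither improvement is possible for massless Galilean fields.
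\end{abstract}

\section{Introduction}

Galilei invariant field theories are commonly obtained from relativistic ones by letting the speed of light tend to infinity. It is not evident that all of them arise in this way. The finite-dimensional representations of the Lorentz group are completely reducible and form a discrete list, whereas those of the homogeneous Galilei group $HG(1,d)$ pose a wild classification problem. The same group, and the same question, appear in the opposite limit $c\to0$, which leads to Carroll invariant theories.

De Montigny, Niederle and Nikitin \cite{MNN} compared three sources of Galilean theories: the In\"on\"u--Wigner contraction \cite{IW}, projection from a higher dimension, and a direct search for invariants. They classified the indecomposable representations of $HG(1,3)$ with spins $0$, $1/2$ and $1$, and recovered them case by case from Lorentz representations which are in general reducible. They regarded the direct search as the most general of the three methods, and it was pursued further in \cite{NN}.

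Many particular contractions have been found since then. They include Galilean and Carrollian multiplets of higher spin \cite{CLZ}, the electric and magnetic Carroll theories \cite{HS}, and Carroll fermions of arbitrary spin \cite{CM}. Other theories have been constructed without taking a limit \cite{BGK}, and the restrictions which a relativistic origin may put on the couplings were discussed in \cite{JK}. For massive particles, Lorentz invariance can be imposed order by order in $1/c$; see \cite{Foldy,Nicolis} and, for heavy fields, \cite{LM,HHS}. We know of no earlier result which covers an arbitrary multiplet with an arbitrary invariant interaction.

The present paper has four aims:
\begin{enumerate}
\item[(1)] to prove that every Galilei or Carroll invariant polynomial Lagrangian is a relativistic limit, if some of the relativistic fields are allowed to drop out;
\item[(2)] to prove that for massive Galilean fields nothing need drop out, the additional fields being auxiliary;
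\item[(3)] to prove a similar statement for Carroll theories, with a decoupled free sector in place of the auxiliary fields;
\item[(4)] to show that these three cases are really different.
\end{enumerate}
No classification of representations is used. Fields which drop out are a familiar feature of non-Lorentzian limits, where they are called missing fields \cite{BFR}.

Several of our tools have precedents. Induced representations were contracted in \cite{MN,DR}. The filtration used in Section 3 is the one which defines the N\'eron blow-up of a group \cite{DHS}. Serre \cite{Serre} showed that representations of the special fibre of a flat affine group scheme are quotients of lattices, and direct summands of liftable modules were studied in \cite{ADS}. The boost to the rest frame used in Section 5 is the idea behind reparametrization invariance \cite{LM,HHS}.

Section 2 contains the definitions. In Section 3 we construct the required representations of the Lorentz algebra, and in Section 4 we prove the general theorem. Sections 5 and 6 treat massive Galilean fields and Carroll fields. Examples and counterexamples are given in Section 7, and the results are discussed in Section 8.

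\section{Definitions and properties of invariant Lagrangians}

Let $d\ge3$. The indices $a,b,c$ take the values $1,\dots,d$, and $\mu,\nu$ take also the value $t$. Denote by $\g_\e$ the real Lie algebra spanned by the generators $S_{ab}$ of $so(d)$ and the boosts $\eta_a$, with
\begin{equation}\label{alg}
[S_{ab},\eta_c]=\delta_{bc}\eta_a-\delta_{ac}\eta_b,\qquad
[\eta_a,\eta_b]=\e^2S_{ab}.
\end{equation}
For $\e\neq0$ the elements $S_{ab}$ and $N_a=\eta_a/\e$ form the usual basis of $so(1,d)$. The algebra $\g_0$ is that of $HG(1,d)$. Its boosts lie both in the radical and in the derived algebra, so they are nilpotent in every finite-dimensional representation.

A \emph{multiplet} is a finite-dimensional real space $U$, spanned by field components $u^i$, which carries mutually commuting actions of $\g_\e$, of a mass operator $M$, and of a compact group $H$ of internal symmetries (possibly trivial). The operator $M$ is diagonalizable over $\C$, with eigenvalues $-\ri m$, $m\in\R$. The fields in its kernel are \emph{massless} and those in its image are \emph{massive}. In the Carroll case $M=0$. A multiplet of $\g_0$ is \emph{inert} if $\eta_a=0$. Formulae are written for commuting fields. Sections 2--5 apply to anticommuting fields as well, with the usual signs.

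The group $H$ may be gauged by a potential $A_\mu$, with covariant derivatives $D_\mu$ and field strength $F_{\mu\nu}$. Otherwise we put $A_\mu=0$. Let $\cA(U)$ be the algebra generated by the $u^i$, the $F_{\mu\nu}$ and all their covariant derivatives. The \emph{degree} of a monomial is the number of factors coming from $U$. Its \emph{order} is the number of derivatives, $F_{\mu\nu}$ being counted as two. A \emph{Lagrangian} is an $H$-invariant element of $\cA(U)$ with no terms of degree zero. Thus for trivial $H$ it is any polynomial in the fields and their derivatives without constant term. Equality up to a total derivative is denoted by $\simeq$.

We let $\g_\e$ and $M$ act on $\cA(U)$ by derivations. Rotations act as usual, $M$ commutes with $D_\mu$, and
\begin{equation}\label{der}
\begin{array}{lll}
\text{Galilei }(\e=1/c):&[\eta_a,D_t]=D_a,&[\eta_a,D_b]=\delta_{ab}(M+\e^2D_t),\\[2pt]
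\text{Carroll }(\e=c):&[\eta_a,D_t]=\e^2D_a,&[\eta_a,D_b]=\delta_{ab}D_t .
\end{array}
\end{equation}
The tensor $F_{\mu\nu}$ transforms as $[D_\mu,D_\nu]$. Elements of bounded degree and order form a finite-dimensional invariant subspace.

Relations (\ref{der}) express the transformation law at the origin of space-time, $A_\mu$ being a one-form. The full variation of an element of $\cA(U)$ under a boost is given, in the two cases, by
\begin{equation}\label{var}
t\pd_a+\e^2x_a\pd_t+x_aM+\eta_a\qquad\text{and}\qquad \e^2t\pd_a+x_a\pd_t+\eta_a .
\end{equation}
For $\e=0$ these are the usual Galilei and Carroll boosts, and $x_aM$ generates the Bargmann phase. For $\e\ne0$ they are the ordinary Lorentz boosts of the fields $\exp(tM/\e^2)u^i$, in which the rest energy has been restored.

A Lagrangian is \emph{invariant} if its variations under rotations, boosts and $M$ are total derivatives. It is \emph{strictly invariant} if it is annihilated by $\g_\e$ and $M$. For $\e\neq0$ a strictly invariant Lagrangian, written in the fields $\exp(tM/\e^2)u^i$, is a Lorentz scalar with constant coefficients. It therefore defines a Poincar\'e invariant theory.

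\medskip\noindent{\bf Definition.}
A \emph{contraction} is a space $U$ with fixed actions of $S_{ab}$, $M$ and $H$, and with matrices $\eta_a(\lambda)$, polynomial in $\lambda$, which make it a multiplet of $\g_\e$ for $\e=\lambda^n$. Here $n$ is a fixed positive integer. We also say that the multiplet at $\lambda=0$ is a contraction. A Lagrangian $L$ for this multiplet is a \emph{relativistic limit} if there are strictly invariant Lagrangians $L_\lambda$, polynomial in $\lambda$, such that $L_0\simeq L$.

\medskip
Thus both the transformation law and the Lagrangian are required to converge. A relativistic limit is evidently invariant. For the converse we write an invariant Lagrangian as an invariant tensor with one undifferentiated factor.

\begin{lemma}\label{euler}
Let $L$ be invariant at $\e=0$. Then $L\simeq\sum u^iE_i$, where the tensor
\[
\tau=\sum u^i\otimes E_i\in U\otimes\cA(U)
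\]
is annihilated by $\g_0$ and $M$ and fixed by $H$. Degrees are preserved and orders are not raised. If every term of $L$ contains a massive field, the first factors $u^i$ may be taken massive.
\end{lemma}

\begin{proof}
The parts of $L$ of different degrees are separately invariant, so suppose that $L$ has degree $s\ge1$. Let $E_i$ be its Euler--Lagrange expressions divided by $s$. They belong to $\cA(U)$, because $H$-invariance allows covariant integration by parts. Euler's identity gives $L\simeq\sum u^iE_i$.

Let $\psi^i$ be a second copy of the multiplet. The first variation of an invariant action is invariant, so $\sum\psi^iE_i$ is an invariant Lagrangian. In its variation (\ref{var}) the transport terms are total derivatives. The other terms are linear in $\psi^i$ and contain no derivatives of $\psi^i$. Such an expression is a total derivative only if it vanishes. The same applies to rotations and to $M$, and the invariance of $\tau$ follows. For the last statement use the degree in the massive fields alone.
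\end{proof}

\section{Contractions of induced representations}

Let $G$ be the connected spin group of $so(1,d)$ and let $K=Spin(d)$. Each element of $G$ is uniquely of the form $b(w)k$, where $b(w)=\exp(-w\cdot N)$, $w\in\R^d$ and $k\in K$. Denote by $\cO$ the algebra of real matrix elements of finite-dimensional representations of $G$. The group acts on functions by $(gf)(g')=f(g^{-1}g')$. The algebra $\cO$ contains the coordinates
\[
y_0=\cosh|w|,\qquad y_a=w_a\frac{\sinh|w|}{|w|}
\]
of the velocity hyperboloid $G/K$, and
\begin{equation}\label{y}
N_ay_0=y_a,\qquad N_ay_b=\delta_{ab}y_0 .
\end{equation}

Let $U$ be a multiplet of $\g_0$. Using only its rotation matrices, we form the induced representation
\[
\cI=\{f\in\cO\otimes U:\ f(gk)=k^{-1}f(g)\ \text{for all }k\in K\}.
\]
Here $G$ acts on the argument, while $M$ and $H$ act on the values. Every element of $\cI$ lies in a finite-dimensional subspace invariant under $G$, $M$ and $H$.

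Call $f\in\cI[\e,\e^{-1}]$ \emph{regular} if the limit
\[
f^\circ(v)=\lim_{\e\to0}f(b(\e v))
\]
exists for all $v\in\R^d$. By Taylor's formula $f^\circ$ belongs to the space $\cP=\R[v]\otimes U$. We let $\g_0$ act on $\cP$ by the natural rotations and by $\eta_a=\pd/\pd v_a$. Since the boosts of $U$ commute and are nilpotent, the formula
\begin{equation}\label{iota}
u\mapsto\exp(v\cdot\eta)u
\end{equation}
defines an embedding of $U$ into $\cP$ which commutes with $\g_0$, $M$ and $H$. We identify $U$ with its image.

\begin{lemma}\label{ind}
(i) Every element of $\cP$ is of the form $f^\circ$.

(ii) Let $\cI'\subset\cI$ be a finite-dimensional invariant subspace. The regular elements of $\cI'[\e,\e^{-1}]$ form a free $\R[\e]$-module $P$. It has a basis in which $K$, $M$ and $H$ act by constant matrices and $\eta_a=\e N_a$ by polynomial ones. Thus the real span $P_0$ of this basis is a contraction, with $\lambda=\e$. At $\e=0$ the map $f\mapsto f^\circ$ identifies $P_0$ with a submultiplet of $\cP$.
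\end{lemma}

\begin{proof}
(i) The group $G$ has a faithful finite-dimensional representation and $K$ is compact. Hence $U$, as a representation of $K$, is a direct summand of a finite-dimensional representation of $G$. Let $\mathrm{pr}$ be the projection on this summand, and put $f_u(g)=\mathrm{pr}(g^{-1}u)$. Then $f_u\in\cI$ and $f_u^\circ$ is the constant $u$. Multiplying a regular $f$ by $y_0y_a/\e$ multiplies $f^\circ$ by $v_a$.

(ii) Let $\cI'_j$ consist of those $f\in\cI'$ for which the analytic function $f(b(w))$ vanishes at $w=0$ to order at least $j$. Then $\cI'_j=0$ for large $j$. Choose a complement to $\cI'_{j+1}$ in $\cI'_j$ which is invariant under $K$, $M$ and $H$, and multiply a basis of it by $\e^{-j}$. Doing this for all $j$, we obtain regular elements whose limits are their leading Taylor terms. These limits are linearly independent. Therefore a combination of these elements with coefficients in $\R[\e,\e^{-1}]$ is regular exactly when the coefficients are polynomials.

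The generator $N_a$ acts on the functions $f(b(w))$ as a first order differential operator with analytic coefficients, whose principal part at $w=0$ is $\pd/\pd w_a$. So it lowers the order of vanishing by at most one, and acts on leading Taylor terms as $\pd/\pd w_a$. Hence $\e N_a$ preserves $P$, and $(\e N_af)^\circ=\pd f^\circ/\pd v_a$.
\end{proof}

We also need to know how the finite Lorentz transformations of a contraction depend on the parameter.

\begin{lemma}\label{orbit}
Let $X$ be a contraction, with $\e=\lambda^n$.

(i) The matrix elements of $G$ in $X$, defined for $\lambda\ne0$, belong to $\cO[\lambda,\lambda^{-1}]$. The element $b(\e v)$ acts as $\exp(-v\cdot\eta(\lambda))$.

(ii) Let $x\in X$ be fixed by $K$. There is an invariant element $Z$ of $\R[y_0,\dots,y_d]\otimes X[\lambda,\lambda^{-1}]$ such that $Z(y(g))=gx$. As a Laurent series in $\lambda$ with coefficients polynomial in $q\in\R^d$,
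\begin{equation}\label{Z}
Z\bigl(\sqrt{1+\e^2q^2},\,\e q\bigr)=\exp(-q\cdot\eta(0))\,x+O(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
(i) Up to equivalence, $so(1,d)$ has finitely many representations of dimension $\dim X$. The image of the enveloping algebra in their direct sum is a finite-dimensional algebra, and it contains the image of $G$. Hence $g$ acts in all of them as one finite sum $\sum f_\alpha(g)\beta_\alpha$, where $f_\alpha\in\cO$ and the $\beta_\alpha$ are polynomials in $S_{ab}$ and $N_a$. On $X$ the $\beta_\alpha$ are Laurent polynomials in $\lambda$. The second statement follows from $\eta_a=\e N_a$.

(ii) The function $gx$ is invariant under right translations by $K$. Elements of $\cO$ with this property are polynomials in $y$, because the quotient of the complexified groups is the quadric $y_0^2-y_ay_a=1$. Each polynomial function on this quadric extends uniquely to a polynomial annihilated by the wave operator, and this extension commutes with $G$. Applying it to $gx$ gives an invariant $Z$.

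The argument of $Z$ in (\ref{Z}) is $y(b(\e v))$, where $v=q\operatorname{arcsinh}(\e|q|)/(\e|q|)$. So the left side equals $\exp(-v\cdot\eta(\lambda))x$. For each $q$ this is analytic at $\lambda=0$ and has the stated value there.
\end{proof}

\section{Contractions of Lagrangians}

\begin{theorem}\label{main}
Let $U$ be any multiplet of $\g_0$, with fields $\varphi$, and let $L(\varphi)$ be any Galilei or Carroll invariant Lagrangian. There is an inert multiplet $W$, with fields $\chi$, such that $L(\varphi)$, regarded as a Lagrangian for $U\oplus W$, is a relativistic limit. In other words,
\[
\eta_a(\lambda)\to\begin{pmatrix}\eta_a&0\\0&0\end{pmatrix},\qquad
L_\lambda(\varphi,\chi)\to L_0\simeq L(\varphi).
\]
The same degrees occur in $L_\lambda$ as in $L_0$, and in each degree the order of $L_\lambda$ does not exceed that of $L$.
\end{theorem}

In particular, free theories come from free theories, first order Lagrangians from first order ones, and potentials from potentials. Taking $L=0$, we see that \emph{every finite-dimensional representation of $HG(1,d)$ becomes a contraction after an inert representation is added to it}. This includes complex representations, for which the complex structure may be used as $M$.

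\begin{proof}
The proof has two steps. In the first we obtain $U$ as a submultiplet of a contraction and lift $L$. In the second we split $U$ off.

\emph{Step 1.} By Lemma \ref{ind} there is a module $P'$ such that $U\subset P'_0\subset\cP$. Let $\tau=\sum u^i\otimes E_i$ be the tensor of Lemma \ref{euler}. The inclusion $U\subset P_0'$ allows us to regard the $E_i$ as elements of $\cA(P_0')$. They lie in a subspace $X$ of bounded degree and order, which is itself a contraction. Put
\begin{equation}\label{lift}
\Psi(g)=(1\otimes g)\tau=\sum u^i\otimes gE_i,\qquad g\in G .
\end{equation}
Since $\tau$ is fixed by $K$, we have $\Psi(gk)=(k^{-1}\otimes1)\Psi(g)$. Together with Lemma \ref{orbit}(i) this gives $\Psi\in\cI\otimes X[\e,\e^{-1}]$.

The identity $(1\otimes g')\Psi(g'^{-1}g)=\Psi(g)$ says that $\Psi$ is a Lorentz invariant element of this tensor product. It is annihilated by $M$ and fixed by $H$, because $\tau$ is. Moreover,
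\begin{equation}\label{limit}
\lim_{\e\to0}\Psi(b(\e v))=\bigl(1\otimes e^{-v\cdot\eta}\bigr)\tau=\bigl(e^{v\cdot\eta}\otimes1\bigr)\tau ,
\end{equation}
where the second equality is the invariance of $\tau$ under the boosts of $\g_0$. Under the identification (\ref{iota}), the right side of (\ref{limit}) is $\tau$ itself.

Write $\Psi=\sum f_\alpha\otimes x_\alpha$ in a basis of $X$. By (\ref{limit}) the $f_\alpha$ are regular. Since there are finitely many of them, they lie, together with $P'$, in a larger module $P$ of the type described in Lemma \ref{ind}. The inclusion $P'\subset P$ is given by a polynomial matrix in $\e$ which intertwines all the actions. Its value at $\e=0$ is the inclusion $P_0'\subset P_0$ of subspaces of $\cP$. Hence the product
\[
\hat L_\e=\sum f_\alpha x_\alpha\in\cA(P_0)[\e]
\]
is a strictly invariant Lagrangian, and $\hat L_0=\sum u^iE_i\in\cA(U)$. The construction treats each degree separately and does not raise the order. Parts of $L$ which are total derivatives contribute nothing to $\tau$.

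\emph{Step 2.} At $\e=0$, let $U_j\subset P_0$ consist of the elements which every product of $j$ boosts maps into $U$. Then $U=U_0\subset U_1\subset\dots\subset U_r=P_0$ for some $r$. Put $W_0=U$, and choose complements $W_j$ to $U_{j-1}$ in $U_j$ which are invariant under $K$, $M$ and $H$. Let $s\ge1$ bound the degree of $L$. Take as new field components
\begin{equation}\label{scale}
\lambda^jw\quad(w\in W_j),\qquad\text{where}\quad\e=\lambda^n,\quad n>rs .
\end{equation}

In the new basis the block of $\eta_a(\e)$ which maps $W_j$ to $W_i$ is multiplied by $\lambda^{j-i}$. At $\e=0$ the only nonzero blocks are those with $i<j$ and the one with $i=j=0$. The former now tend to zero and the latter is unchanged. The rest of $\eta_a(\e)$ is divisible by $\e$, so it becomes divisible by $\lambda^{n-r}$. Thus the new boost matrices are polynomial in $\lambda$ and have the stated limit, with $W=W_1\oplus\dots\oplus W_r$.

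Similarly, $\hat L_\e-\hat L_0$ is divisible by $\e$, so in the new components it is divisible by $\lambda^{n-rs}$. The term $\hat L_0$ is unchanged. Hence $\hat L_\e$, written in the components (\ref{scale}), is the required $L_\lambda$.
\end{proof}

\section{Massive Galilean fields}

In Theorem \ref{main} the equations of motion of the fields $\chi$ are lost in the limit. For massive fields this can be avoided, at the cost of higher derivatives in the terms which vanish as $c\to\infty$.

\begin{theorem}\label{massive}
Let $L$ be a Galilei invariant Lagrangian for a multiplet $U$.

(a) Suppose that $U$ is a contraction and that every term of $L$ contains a massive field. Then $L$ is a relativistic limit along the given contraction, with no additional fields and with the degrees preserved.

(b) Let $L'$ be the Lagrangian for the massless fields obtained from $L$ by setting the massive fields to zero. If $L'$ is a relativistic limit, in particular if all fields in $U$ are massive, then there is an inert massive multiplet $\chi$ such that
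\[
L(\varphi)+\chi^\dagger\chi
\]
is a relativistic limit.
\end{theorem}

The equations of motion in (b) are exactly those of $L$, together with $\chi=0$. The condition on $L'$ is also necessary, as one sees by setting the massive fields to zero in $L_\lambda$.

\begin{proof}
(a) We complexify, and take the real part at the end. Decompose the tensor $\tau$ of Lemma \ref{euler} according to the eigenvalue $-\ri m\neq0$ of $M$ on its first factor. Each part is invariant, so we may assume that $\tau\in U_m\otimes X$. Here $U_m$ is the eigenspace, and $X\subset\cA(U)\otimes\C$ is a subspace of bounded degree and order. Let $Y$ be the subspace of $U_m\otimes X$ annihilated by $M$ and fixed by $H$. It is a contraction and contains $\tau$.

Let $\cD=\C[\pd_t,\pd_1,\dots,\pd_d]$, and let $\g_\e$ act on $\cD$ by derivations according to (\ref{der}), with $M$ replaced by $-\ri m$. Replace each monomial of $\cD$ by the symmetrized product of covariant derivatives, apply it to the factor from $U_m$, and multiply by the factor from $X$. This defines a map
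\begin{equation}\label{sym}
\cD\otimes Y\to\cA(U)\otimes\C
\end{equation}
which commutes with $\g_\e$. Its values are annihilated by $M$ and fixed by $H$. So it suffices to find an invariant element of $\cD\otimes Y[\lambda]$ whose value at $\lambda=0$ is $1\otimes\tau$.

Put
\begin{equation}\label{pi}
\pi_0=1+\frac{\ri\e^2}{m}\pd_t,\qquad \pi_a=\frac{\ri\e}{m}\pd_a .
\end{equation}
By (\ref{der}) these elements transform as the $y$'s do in (\ref{y}). They satisfy
\[
\pi_0^2-\pi_a\pi_a=1+\e^2\sigma,\qquad
\sigma=\frac{2\ri}{m}\pd_t+\frac{\pd_a\pd_a-\e^2\pd_t^2}{m^2},
\]
so $\sigma$ is invariant. Let $\rho$ be the formal series $(1+\e^2\sigma)^{-1/2}$ and put $q_a=\ri\rho\,\pd_a/m$. Then $\e q_a=\rho\pi_a$ and $\sqrt{1+\e^2q^2}=\rho\pi_0$.

Take the polynomial $Z$ of Lemma \ref{orbit}(ii) for $\tau\in Y$, and substitute these $q_a$ in (\ref{Z}). Since $\eta_a(0)\tau=0$, we get the identity of formal series
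\[
Z(\rho\pi)=1\otimes\tau+O(\lambda).
\]
Now replace $\rho$ by its Taylor polynomial $\rho'$ in $\e^2\sigma$. The coefficients of $Z$ have poles of bounded order in $\lambda$. Hence, if the degree of $\rho'$ is large enough, we still have $Z(\rho'\pi)=1\otimes\tau+O(\lambda)$. But $Z(\rho'\pi)$ is a Laurent polynomial in $\lambda$, so it is a polynomial. It is exactly invariant, because $Z$ and $\rho'$ are invariant and $\pi$ transforms as $y$. Its image under (\ref{sym}) is the required Lagrangian.

(b) By Theorem \ref{main}, the massive part of $U$ becomes a contraction after an inert multiplet $\chi$ is added. This multiplet is massive, since $M$ acts on $\cI$ through the values. Take the direct sum with the contraction along which $L'$ is a limit, replacing $\lambda$ in each summand by a suitable power so that the exponents $n$ agree. The Lagrangian $L-L'+\chi^\dagger\chi$ is Galilei invariant, and each of its terms contains a massive field. Apply (a) and add the lift of $L'$.
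\end{proof}

For $d=3$, $A_\mu=0$ and massive $U$, even the auxiliary fields can be avoided. By (\ref{der}) the components
\[
u'=\exp(-M^{-1}\eta_a\pd_a)\,u,
\]
where $\eta_a$ denotes the matrix acting in $U$, are inert. The exponential is a finite sum, so this change of variables and its inverse are local. An inert massive multiplet in three dimensions is a contraction, with $\eta_a(\e)=\frac12\e I\epsilon_{abc}S_{bc}$ and $I=M(-M^2)^{-1/2}$. Thus, in the variables $u'$, part (a) applies directly.

\section{Carroll fields}

In this section $A_\mu=0$, and the fields are commuting tensor fields, so that rotations act through $SO(d)$. A relativistic theory of tensor fields is automatically invariant under
\[
\theta:\ (t,x_1,x_2,\dots,x_d)\mapsto(-t,-x_1,x_2,\dots,x_d),
\]
because this reflection belongs to the connected complex Lorentz group. It acts on all the algebras $\g_\e$ by the same formulae. We call a Carroll theory \emph{$\theta$-symmetric} if $\theta$ acts on $U$ as an involution which is compatible with its action on $\g_0$, commutes with $H$, and satisfies $\theta L\simeq L$. Any Carroll theory has a mirror image $\theta L$, defined on a second copy $\theta U$ of the fields. The decoupled sum $L+\theta L$ is $\theta$-symmetric.

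\begin{theorem}\label{carroll}
Let $L(\varphi)$ be a $\theta$-symmetric Carroll invariant Lagrangian for tensor fields. There are a multiplet $\chi$ and a quadratic Lagrangian $Q(\chi)$ such that
\[
L(\varphi)+Q(\chi)
\]
is a relativistic limit, and the determinant of the wave operator of $Q$ is a nonzero constant times a power of $\pd_t$.
\end{theorem}

Thus the additional fields are free, have no gauge freedom, and have no modes of nonzero frequency.

\begin{proof}
We repeat the construction with $G=SO(1,d)$, with $K$ generated by $SO(d)$ and $\theta$, and with $\cO$ the algebra of polynomial functions on $G$. The decomposition $g=b(w)k$ still holds. The coordinates $y$ extend to polynomial functions on $G$ with $y(g\theta)=-y(g)$. The products $y_0y_a$ are invariant under $K$ on the right, so the proof of Lemma \ref{ind} is unchanged. All the contractions which we use are built from subspaces of $\cI$ and the vector representation. They are therefore polynomial representations of $G$ in which $K$ acts by constant matrices, and Lemma \ref{orbit} holds for them. Averaging over $\theta$, we may assume that $\tau$ is fixed by $K$.

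Step 1 of the proof of Theorem \ref{main} now gives a contraction $P_0\supset U$, on which $\theta$ acts by a constant matrix, and a strictly invariant $\hat L_\e$ with $\hat L_0\simeq L$ and $\hat L_0\in\cA(U)$.

Choose a positive definite quadratic form $h\in\mathrm{Sym}^2P_0$ fixed by $K$ and $H$. Let $Z$ be given by Lemma \ref{orbit}(ii) for $x=h$. Since $\theta h=h$, the function $Z$ is even on the two-sheeted hyperboloid. So it has there the form
\[
Z_1(y_1,\dots,y_d)+y_0Z_2(y_1,\dots,y_d),
\]
where $Z_1$ is an even polynomial and $Z_2$ an odd one. The even and odd parts in $q$ of (\ref{Z}) are separately free of poles. Hence $Z_1(\e q)$ and $Z_2(\e q)$ are polynomial in $\e$.

The polynomial $Z_1(\e q)+zZ_2(\e q)$ is even in $(z,q)$. Multiply its homogeneous parts by powers of $z^2-\e^2q^2$ so that they all acquire the same degree $2\ell$, and call the sum $B_\e(z,q)$. It is polynomial in $\e$. As a function of $y=(z,\e q)$ it is homogeneous and coincides with $Z$ on the hyperboloid, so it is invariant. By (\ref{Z}),
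\begin{equation}\label{B}
B_0(z,q)=z^{2\ell}\exp(-q\cdot\eta/z)\,h .
\end{equation}
According to (\ref{der}), $(\pd_t,\e\pd_a)$ transforms as $y$. Therefore
\[
Q_\e=\sum w^i\,B_{\e,ij}(\pd_t,\pd_a)\,w^j,
\]
where $w^i$ is a basis of $P_0$, is a strictly invariant Lagrangian.

Choose a complement $W$ to $U$ in $P_0$, invariant under $K$ and $H$. Put $\chi=\lambda w$ for $w\in W$, and $\e=\lambda^n$, where $n\geq 2$ exceeds the degree of $L$. As in Step 2, the boosts become polynomial in $\lambda$, and the limiting multiplet is $U\oplus P_0/U$. The Lagrangian $\hat L_\e+\lambda^2Q_\e$ is polynomial in $\lambda$ and tends to $\hat L_0+Q(\chi)$, where the matrix of $Q$ is the image of (\ref{B}) in $\mathrm{Sym}^2(P_0/U)$. This image is $z^{2\ell}T\bar h\,T^{\mathsf T}$. Here $\bar h$ is the image of $h$, which is positive definite, and $T$ is the unipotent matrix of $\exp(-q\cdot\eta/z)$ in $P_0/U$. Its determinant is $z^{2\ell\dim W}\det\bar h$.
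\end{proof}

Theorems \ref{massive}(b) and \ref{carroll} have a dynamical consequence. Suppose that $A_\mu=0$, that $L$ has no linear terms, and that the determinant of the wave operator of its quadratic part is not identically zero. Then the limiting Lagrangian, with the fields $\chi$ included, has the same properties. The vertices of $L_\lambda$ converge, and so do its propagators at generic momenta. Hence \emph{all tree-level Green functions of $\varphi$ in the relativistic theory converge to those of $L$ at generic momenta}.

\section{Examples and counterexamples}

\subsection{Examples of relativistic limits}

\noindent\emph{Example 1.} Let $d=3$ and let $\bR$ be a real inert massless Galilean vector, the representation $D(1,0,0)$ of \cite{MNN}. Take a relativistic covector $(a_t,\mathbf a)$ and a two-form with electric part $\mathbf e$ and magnetic part $\mathbf b$. Put $\mathbf f=\pd_t\mathbf a-\nabla a_t$. The expressions
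\[
\mathbf a^2-\e^2a_t^2,\qquad (\curl\mathbf a)^2-\e^2\mathbf f^2,\qquad
\mathbf b\cdot\curl\mathbf a-\e^2\mathbf e\cdot\mathbf f
\]
are Lorentz scalars. Substitute
\[
\e=\lambda^2,\quad \mathbf a=\bR,\quad \mathbf b=\bR+\lambda\boldsymbol\chi,\quad
a_t=\chi_0/\lambda,\quad \mathbf e=\boldsymbol\chi'/\lambda .
\]
All boost matrices then tend to zero, and the three scalars tend to $\bR^2$, $(\curl\bR)^2$ and $\bR\cdot\curl\bR$. This is Theorem \ref{main} for any polynomial in these invariants, with seven missing components.

\medskip
\noindent\emph{Example 2.} Theorem \ref{massive}(a) allows one to keep the usual relativistic free fields. Let $\Phi^\dagger\Lambda(\pi)\Phi$ be a Lorentz invariant free Lagrangian, where $\pi$ is the momentum (\ref{pi}) and $\Lambda$ is a Hermitian matrix polynomial. Put $e=(1,0,\dots,0)$, and let $\Sigma=\ker\Lambda(e)$ be the space of states at rest. Assume that $\pd\Lambda/\pd\pi_0(e)$ is definite on $\Sigma$. This is so for the Klein--Gordon, Dirac and Proca Lagrangians, and for those of Singh and Hagen \cite{SH} for any spin.

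Write $\Phi=\varphi+\e\chi$, with $\varphi$ in $\Sigma$ and $\chi$ in a rotation invariant complement. The matrices $\e N_a$ become polynomial in $\e$, and $\varphi$ is inert in the limit. By boost invariance,
\[
\pd\Lambda/\pd\pi_a(e)=\pm\bigl(N_a^\dagger\Lambda(e)+\Lambda(e)N_a\bigr),
\]
and this form vanishes on $\Sigma$. Hence $\e^{-2}\Phi^\dagger\Lambda\Phi$ has a limit. In it the part quadratic in $\chi$ is the nondegenerate form $\chi^\dagger\Lambda(e)\chi$, so $\chi$ is auxiliary. Eliminating it leaves a Galilei invariant quadratic Lagrangian for $\varphi$. This is determined by its value at zero spatial momentum, and so, after normalization, equals $\varphi^\dagger(\ri\pd_t+\pd_a\pd_a/2m)\varphi$.

Theorem \ref{massive}(a) now lifts any Galilei invariant terms of degree at least three without changing the free part. Thus \emph{every local polynomial Galilean interaction of Schr\"odinger fields of arbitrary spins is the limit of a local Poincar\'e invariant interaction of the standard massive fields}.

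\medskip
\noindent\emph{Example 3.} For the Dirac field the contraction of Example 2 gives the bispinor of L\'evy-Leblond \cite{LL}. Our $A_\mu$ is the potential of the magnetic limit of electromagnetism. By Theorem \ref{massive}(a), every gauge and Galilei invariant Lagrangian which couples this bispinor to $A_\mu$ is the limit of a gauge invariant Lagrangian for a single Dirac field. This covers Lagrangian couplings of the Pauli type studied in \cite{MNN}, as well as couplings nonlinear in the field strength.

\subsection{Theories for which the results cannot be improved}

Let $d=3$ and $A_\mu=0$, and let $\bR$ again be a real inert vector with $M=0$. The Lagrangians
\[
L_G=\tfrac12(\curl\bR)^2+\tfrac12\bR^2+\tfrac14(\bR^2)^2,\qquad
L_C=\tfrac12(\pd_t\bR)^2-\tfrac12\bR^2-\tfrac14(\bR^2)^2
\]
are Galilei and Carroll invariant, respectively. Both are also invariant under $\theta$.

\begin{theorem}\label{nogo}
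Let $Q(\chi)$ be a quadratic Lagrangian for any additional multiplet, possibly the zero one.

(a) If $L_G+Q$ is a relativistic limit, then the determinant of the wave operator of $Q$ vanishes identically.

(b) If $L_C+Q$ is a relativistic limit, then this determinant vanishes at zero frequency and momentum.
\end{theorem}

So neither Theorem \ref{massive}(b) nor Theorem \ref{carroll} extends to massless Galilean fields, and the free fields of Theorem \ref{carroll} cannot be replaced by auxiliary ones.

\begin{proof}
Suppose the contrary. In case (a) we first set the massive fields to zero. This preserves the invariance of $L_\lambda$. It also preserves the nondegeneracy of $Q$, which does not mix massive fields with massless ones. So we may assume $M=0$, and then (\ref{der}) preserves the number of derivatives.

The part of $L_\lambda$ of degree four without derivatives is therefore a Lorentz invariant symmetric tensor $\kappa_{ijkl}$. Let $\Gamma^{ij}$ be the inverse of the symbol of the quadratic part of $L_\lambda$, taken at a real momentum where the limiting symbol is invertible. For small $\lambda$ the matrix
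\[
T^i{}_j=\Gamma^{ik}\kappa_{kjlr}\Gamma^{lr}
\]
is defined and continuous in $\lambda$, and it commutes with the stabilizer of that momentum in $\g_\e$. At $\lambda=0$ it vanishes outside the block of $\bR$. In this block it is a nonzero multiple of
\begin{equation}\label{T}
\Gamma\,(\operatorname{tr}\Gamma+\Gamma+\Gamma^{\mathsf T}),
\end{equation}
where $\Gamma$ is now the $3\times3$ propagator of $\bR$.

Fix a nonzero eigenvalue of $T$ at $\lambda=0$. Let $V_\lambda$ be the spectral subspace of $T$ for the eigenvalues close to it. This subspace is invariant under the stabilizer and depends continuously on $\lambda$.

(a) By rotation invariance we can choose the momentum in the form $(\omega,0,0,p)$ with $p\ne0$. Then $\Gamma=\operatorname{diag}(\alpha,\alpha,1)$, where $\alpha=(1+p^2)^{-1}$. The matrix (\ref{T}) has the transverse eigenvalue $\alpha(1+4\alpha)$ and the longitudinal eigenvalue $3+2\alpha$. These are nonzero and distinct, since $0<\alpha<1$. Take the transverse one. Then $V_\lambda$ is two-dimensional, and by continuity the constant matrix $S_{12}$ has the eigenvalues $\pm\ri$ on it.

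For small $\lambda\neq0$ the momentum is spacelike. Its stabilizer is $so(1,2)$, with rotation generator $S_{12}$. In a two-dimensional representation of this algebra the eigenvalues of $S_{12}$ are $\pm\ri/2$ or $0$. This is a contradiction.

(b) Take zero momentum. Then $T$ is real, (\ref{T}) is a nonzero scalar matrix, and the stabilizer is the whole algebra. For small $\lambda\ne0$ the space $V_\lambda$ is thus a real three-dimensional representation of $so(1,3)$, on which rotations act nontrivially. Since $so(1,3)$ is simple, the representation is faithful. Its complexification is then faithful for $sl(2,\C)\oplus sl(2,\C)$, whose two summands are interchanged by conjugation. This requires dimension at least four, again a contradiction.
\end{proof}

\section{Discussion}

The results are collected in Table \ref{tab}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}\hline
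Theory & Additional fields can be made & They cannot always be made\\\hline
Galilei, massive & auxiliary & \\
Carroll, tensor, $\theta$-symmetric & free and nondegenerate & auxiliary\\
Galilei, massless & missing & free and nondegenerate\\\hline
\end{tabular}
\caption{Additional fields in a relativistic limit. Missing fields suffice for every invariant Lagrangian.}\label{tab}
\end{table}

For polynomial Lagrangians, then, the direct search for invariants gives nothing which cannot be obtained by contraction. The price is the use of reducible Lorentz multiplets, whose role was first seen in \cite{MNN} for low spins, and of additional fields. What distinguishes massless Galilean theories is that some equations of motion may have to be lost in the limit, unless the additional fields are allowed to interact.

We have assumed flat space-time, polynomial Lagrangians, and fields which transform by matrices. The relativistic theories are local and exactly Poincar\'e invariant, and they inherit the internal or gauge symmetry $H$. Other gauge symmetries of $L$ need not survive at finite $c$. Apart from the free part in Example 2, we do not claim that these theories have positive energy or propagate causally. Which non-Lorentzian theories are limits of relativistic theories with these further properties remains an open question.

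\begin{thebibliography}{99}\small

\bibitem{MNN} de Montigny M, Niederle J and Nikitin A G 2006 Galilei invariant theories. I. Constructions of indecomposable finite-dimensional representations of the homogeneous Galilei group: directly and via contractions, arXiv:math-ph/0604002

\bibitem{IW} In\"on\"u E and Wigner E P 1953 \emph{Proc. Nat. Acad. Sci. U.S.} {\bf 39} 510

\bibitem{NN} Niederle J and Nikitin A G 2008 Galilean equations for massless fields, arXiv:0810.1894; Galilei-invariant equations for massive fields, arXiv:0812.3021

\bibitem{CLZ} Chen B, Liu R and Zheng Y 2021 On higher-dimensional Carrollian and Galilean conformal field theories, arXiv:2112.10514

\bibitem{HS} Henneaux M and Salgado-Rebolledo P 2021 Carroll contractions of Lorentz-invariant theories, arXiv:2109.06708

\bibitem{CM} Campoleoni A and Mele L 2026 Carroll fermions of arbitrary spin, arXiv:2607.21124

\bibitem{BGK} Bergshoeff E A, Gomis J and Kleinschmidt A 2022 Non-Lorentzian theories with and without constraints, arXiv:2210.14848

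\bibitem{JK} Jensen K and Karch A 2014 Revisiting non-relativistic limits, arXiv:1412.2738

\bibitem{Foldy} Foldy L L 1961 \emph{Phys. Rev.} {\bf 122} 275

\bibitem{Nicolis} Nicolis A 2020 Lorentz from Galilei, deductively, arXiv:2010.04743

\bibitem{LM} Luke M and Manohar A V 1992 Reparameterisation invariance constraints on heavy particle effective field theories, arXiv:hep-ph/9205228

\bibitem{HHS} Heinonen J, Hill R J and Solon M P 2012 Lorentz invariance in heavy particle effective theories, arXiv:1208.0601

\bibitem{BFR} Bergshoeff E A, Fontanella A and Rosseel J, Carroll matter(s), arXiv:2612.45228

\bibitem{MN} Mickelsson J and Niederle J 1972 \emph{Comm. Math. Phys.} {\bf 27} 167

\bibitem{DR} Dooley A H and Rice J W 1985 \emph{Trans. Amer. Math. Soc.} {\bf 289} 185

\bibitem{DHS} Duong N D, Hai P H and dos Santos J P 2017 On the structure of affine flat group schemes over discrete valuation rings, arXiv:1701.06518

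\bibitem{Serre} Serre J-P 1968 \emph{Publ. Math. IH\'ES} {\bf 34} 37

\bibitem{ADS} Auslander M, Ding S and Solberg \O\ 1993 \emph{J. Algebra} {\bf 156} 273

\bibitem{SH} Singh L P S and Hagen C R 1974 \emph{Phys. Rev.} D {\bf 9} 898 and 910

\bibitem{LL} L\'evy-Leblond J-M 1967 \emph{Comm. Math. Phys.} {\bf 6} 286

\end{thebibliography}

\end{document}
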